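\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\bar\omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical components under conjugation and change of lift]
{Canonical components of hyperbolic knots\\ under complex conjugation and change of lift}
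\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The holonomy of a hyperbolic knot gives four $\SL(\C)$ characters, which are permuted by complex conjugation and by change of lift. We exhibit a knot in $S^3$ for which a holonomy character and its complex conjugate lie on different components of the character variety; examples were previously known among other one-cusped manifolds. Its canonical component has field of definition $\Q(\sqrt{-3})$, contains no irreducible real character, and is birational to an elliptic curve with non-real $j$-invariant. The knot is a cyclic branched lift of a link obtained from the Hopf link by a Dehn twist along a Conway sphere. The twist acts linearly, so the curve can be computed by hand. We also construct infinitely many hyperbolic knots with trivial symmetry group for which the two lifts of the holonomy lie on different components. This answers a question of Boyle and Rouse, who proved that the lifts are separated for freely $2$-periodic knots and asked whether they can be separated for any other knot.
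\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The four holonomy characters}
Let $K\subset S^3$ be a hyperbolic knot with group $\Gamma$, and let $X(\Gamma)$ be its $\SL(\C)$ character variety. The holonomy of the oriented complement has two lifts to $\SL(\C)$. Their characters are $\chi_0$ and $\varepsilon\chi_0$, where $\varepsilon\colon\Gamma\to\{\pm1\}$ is the nontrivial homomorphism. Reversing the orientation gives $\bar\chi_0$ and $\varepsilon\bar\chi_0$. Each of these four \emph{holonomy characters} lies on a single irreducible component of $X(\Gamma)$, a curve, called a \emph{canonical component}. It is customary to speak of \emph{the} canonical component of a knot. This paper concerns the two ways in which that phrase can be ambiguous.

\begin{enumerate}
\item[(A)] \emph{Can $\chi_0$ and $\bar\chi_0$ lie on different components for a knot in $S^3$?} Equivalently, can the field of definition of a canonical component fail to be real? For general one-cusped manifolds, Long and Reid found canonical components without real characters~\cite{LR}, and Casella, Luo and Tillmann found one that is moved by complex conjugation~\cite[\S4]{CLT}. Chinburg, Reid and Stover contrast such examples with knots in $S^3$, for which they knew no field of definition other than $\Q$~\cite[\S1]{CRS}. The periodic knots of Paoluzzi and Porti~\cite{PP} supply real cyclotomic constants, which complex conjugation fixes.
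\item[(B)] \emph{Can $\chi_0$ and $\varepsilon\chi_0$ lie on different components for a knot that is not freely $2$-periodic?} Boyle and Rouse proved that the two lifts are separated whenever $K$ is invariant under a free involution of $S^3$~\cite[Thm.~1.1]{BR}, and (B) is the first of the questions in their paper.
\end{enumerate}
The answer to both questions is yes. In both cases the examples come from regluing along Conway spheres.

\subsection{Complex conjugation}
Put $\omega=e^{\pi i/3}$, so that $\Q(\omega)=\Q(\sqrt{-3})$. Let $J\cup A$ be the two-bridge link with fraction $18/5$. Its components are unknotted and have linking number $\pm1$.

\begin{theorem}\label{thm:A}
Let $K\subset S^3$ be the preimage of $J$ in the $6$-fold cyclic cover of $S^3$ branched over $A$. Then $K$ is a hyperbolic knot, and it has exactly two canonical components $C$ and $\overline C$.
\begin{enumerate}
\item The characters $\chi_0$ and $\varepsilon\chi_0$ lie on one of them, and $\bar\chi_0$ and $\varepsilon\bar\chi_0$ lie on the other.
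\item Both have field of definition $\Q(\sqrt{-3})$.
\item Each contains exactly two real-valued characters, and these are reducible.
\item One of them, $C$, is birational to the elliptic curve
\[
E\colon\quad Y^2=X\bigl(X^2+(2+\ob)X+\ob\bigr),\qquad j(E)=\frac{256\,(3+2\ob)^3}{\ob^2\,(3+\ob)} .
\]
This number is not real, so $C$ and $\overline C$ are not birational to each other.
\end{enumerate}
\end{theorem}

The theorem has a consequence for the quaternion algebras studied in~\cite{CRS}, whose definition is recalled in \S\ref{ss:char}.

\begin{corollary}\label{cor:arith}
The canonical quaternion algebra of $K$ over the function field of $C$ is a matrix algebra. For all but finitely many slopes, the trace field of the Dehn surgery on $K$ contains $\sqrt{-3}$, and so has no real place, and the quaternion algebra of the surgery is a matrix algebra.
\end{corollary}

\subsection{Change of lift}
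\begin{theorem}\label{thm:B}
There are infinitely many hyperbolic knots in $S^3$ whose complement has trivial isometry group and for which $\chi_0$ and $\varepsilon\chi_0$ lie on different components of the character variety.
\end{theorem}

These knots are in particular not freely $2$-periodic, so this answers (B). No criterion phrased in terms of the presence of a symmetry can account for all knots with separated lifts.

\subsection{Outline of the arguments}
\emph{Theorem~\ref{thm:A}.} We borrow the method of Wuebben~\cite{W}: begin with a decomposition along a Conway sphere that is already understood, reglue by Dehn twists, and use that the twists act linearly on the data describing representations. In~\cite{W} the meridians are traceless and the twist is a shear of the pillowcase. Here the meridian traces are arbitrary, the starting point is the Hopf link, and the twist along a curve $e$ acts on symmetric matrices by $W\mapsto\rho(e)W\rho(e)^T$. This gives a closed equation for every twisted link (Proposition~\ref{prop:twist}). By the observation of Paoluzzi and Porti~\cite{PP}, the canonical component of a periodic knot comes from a slice of the character variety of the quotient link. After one twist, the slice for period $6$ splits into two complex conjugate factors (Lemma~\ref{lem:factor}). Three trace functions show that the factors remain distinct in $X(\Gamma)$.

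\emph{Theorem~\ref{thm:B}.} Separation of the lifts survives mutation (Proposition~\ref{prop:mutation}). We build a freely $2$-periodic knot that contains two copies of a tangle, and mutate inside only one copy. Dehn twists along the boundary of the tangle keep its Seifert fibration from extending outward. The characteristic splitting of Bonahon and Siebenmann then shows that the mutant has no symmetry.

\subsection{Scope of claims}
All results are unconditional, and no proof uses a computer. Theorem~\ref{thm:A} gives one knot, and we do not obtain an infinite family with its properties. The knots of Theorem~\ref{thm:B} depend on an existence theorem of Myers and are not given by diagrams. We do not decide whether the four holonomy characters can lie on four different components.

\subsection{Organization}
Section~\ref{sec:background} states the results that we quote. Theorem~\ref{thm:A} and Corollary~\ref{cor:arith} are proved in Section~\ref{sec:A}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:disc} compares the results with the literature, and Appendix~\ref{app} gives two checks on the main formula.

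\subsection*{Acknowledgements}
The use of Dehn twists along a Conway sphere as a linear operation is taken from~\cite{W}, which builds on~\cite{HHK}. Describing two-bridge representations by one matrix entry goes back to Riley~\cite{Riley}. The passage from a periodic knot to a slice for the quotient link is from~\cite{PP}. The effect of mutation on hyperbolic structures and on character varieties is due to Ruberman~\cite{Rub}, Cooper and Long~\cite{CL}, and Tillmann~\cite{Til}.

\section{Background}\label{sec:background}

\subsection{Character varieties}\label{ss:char}
The variety $X(\Gamma)$ is a closed affine algebraic set defined over $\Q$, whose coordinate ring is generated by trace functions~\cite{CS}. Automorphisms of $\C$ act on it through the values of characters, and permute its components. The \emph{field of definition} of a component is the fixed field of its stabilizer. The \emph{quaternion algebra} of an irreducible representation is the span of its image over the field generated by its traces. Applying this to the generic point of a canonical component, over its function field, gives the \emph{canonical quaternion algebra}~\cite[Thm.~1.1]{CRS}.

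We use the following facts about a hyperbolic knot.
\begin{enumerate}
\item[(C1)] Each holonomy character is a smooth point of $X(\Gamma)$, and the component through it is a curve~\cite{Th,CS},~\cite[Ch.~3]{Porti}.
\item[(C2)] All but finitely many Dehn surgeries are hyperbolic, with lifted holonomy characters on the canonical components~\cite{Th}.
\item[(C3)] If the knot is invariant under a free involution of $S^3$, then $\chi_0$ and $\varepsilon\chi_0$ lie on different components~\cite[Thm.~1.1]{BR}.
\end{enumerate}

\subsection{Two-bridge links}\label{ss:2bridge}
For coprime $0<q<p$ with $p$ even, the two-bridge link with fraction $p/q$ has two unknotted components. Its group is
\begin{equation}\label{eq:pres}
\langle x,y\mid yw=wy\rangle,\qquad w=x^{\epsilon_1}y^{\epsilon_2}x^{\epsilon_3}\cdots x^{\epsilon_{p-1}},\qquad \epsilon_i=(-1)^{\lfloor iq/p\rfloor},
\end{equation}
where $x$ and $y$ are meridians of the two components. One has $\epsilon_{p-i}=\epsilon_i$, and the linking number is, up to sign, the exponent sum of $x$ in $w$~\cite[Ch.~12]{BZ}. The link is hyperbolic unless $q\equiv\pm1\pmod p$~\cite{Men}.

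\subsection{Orbifolds}\label{ss:orb}
All $3$-orbifolds below are compact and orientable. A \emph{toric} suborbifold is a closed orientable Euclidean $2$-suborbifold. We refer to~\cite{BMP} for the terminology.
\begin{enumerate}
\item[(O1)] An irreducible atoroidal $3$-orbifold with nonempty singular locus, bounded by a torus, is Seifert fibered or has a hyperbolic interior of finite volume~\cite{BLP}.
\item[(O2)] An irreducible $3$-orbifold contains a minimal family of disjoint incompressible toric suborbifolds that cuts it into Seifert fibered and atoroidal \emph{pieces}. This \emph{characteristic family} is unique up to isotopy, and every incompressible toric suborbifold can be isotoped into a piece~\cite{BS}.
\item[(O3)] In a Seifert fibered orbifold with nonempty boundary and hyperbolic base, the fibration is unique up to isotopy, and every incompressible toric suborbifold is isotopic to a union of fibers~\cite{BS,BMP}.
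\end{enumerate}
The \emph{$\pi$-orbifold} of a knot or tangle has that knot or tangle as singular locus, with order $2$. A Conway sphere is a toric suborbifold of it.

\section{A canonical component that is not real}\label{sec:A}

\subsection{The twist acts linearly}\label{ss:twist}
For $h\ge0$ let $L_h$ be the two-bridge link with $(p,q)=(16h+2,4h+1)$. Then $L_0$ is the Hopf link and $L_1=J\cup A$. A Dehn twist along the curve $(4,1)$ on the bridge sphere sends $(p,q)$ to $(p,q)+2(4q-p)(4,1)$. So $L_h$ is the Hopf link reglued by $h$ such twists. The twisting curve is represented by
\[
e=(yx)^2(xy)^{-2}=yxyx\,y^{-1}x^{-1}y^{-1}x^{-1}.
\]
For a word $g$ in $x,y$, let $g^{\mathrm r}$ be $g$ read backwards.

\begin{lemma}\label{lem:word}
The word $w$ of~\eqref{eq:pres} for $L_h$ satisfies $ywy=e^h\,(yxy)\,(e^h)^{\mathrm r}$. The linking number of $L_h$ is $\pm1$.
\end{lemma}

\begin{proof}
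We have $q/p=\frac14+\frac1{32h+4}$. Hence $\lfloor iq/p\rfloor=\lfloor i/4\rfloor$ for $0\le i\le8h+1$. So the palindrome $ywy$ begins with $e^hyx$, and this last $x$ is its middle letter. The exponent sum of $x$ in $e$ is zero.
\end{proof}

Fix $\eta\in\C^*$ with $\eta^2\ne1$, and consider the matrices
\begin{equation}\label{eq:xy}
\rho(y)=\begin{pmatrix}\eta&0\\0&\eta^{-1}\end{pmatrix},\qquad
\rho(x)=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad c^2=ab-1 .
\end{equation}
Every irreducible representation in which $y$ has eigenvalues $\eta^{\pm1}$ is conjugate to one of this form with $c\neq0$. The sign of $c$ does not affect the conjugacy class. Both matrices are symmetric, so $\rho(g^{\mathrm r})=\rho(g)^T$. By Lemma~\ref{lem:word}, each twist therefore acts on the symmetric matrix $\rho(ywy)$ by the fixed linear map $W\mapsto\rho(e)W\rho(e)^T$.

Put
\[
\delta=\eta-\eta^{-1},\qquad z=\eta a+\eta^{-1}b,\qquad \zeta=\eta az-1,\qquad \zeta'=\eta^{-1}bz-1,\qquad v=\zeta\zeta' .
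\]
Then
\begin{equation}\label{eq:zeta}
\zeta=\eta^2a^2+c^2,\qquad \zeta'=\eta^{-2}b^2+c^2,\qquad \zeta+\zeta'=z^2-2,\qquad v=1+z^2c^2 .
\end{equation}
Define $\sigma_{-1}=-1$, $\sigma_0=0$ and $\sigma_{h+1}=\bigl(2-\delta^2(v-1)\bigr)\sigma_h-\sigma_{h-1}$, and set
\[
\alpha_h=\sigma_h\bigl(1-\eta\delta(v-1)\bigr)-\sigma_{h-1},\qquad
\beta_h=\sigma_h\bigl(1+\eta^{-1}\delta(v-1)\bigr)-\sigma_{h-1}.
\]
All of these are polynomials in $a$ and $b$.

\begin{proposition}\label{prop:twist}
The matrices~\eqref{eq:xy} define a representation of the group of $L_h$ if and only if $cR_h=0$, where
\[
R_h=1-2\sigma_h^2\delta^2v(v-1)-\sigma_h\eta\delta\,\alpha_h\,(v+\zeta')+\sigma_h\eta^{-1}\delta\,\beta_h\,(v+\zeta).
\]
\end{proposition}

\begin{proof}
The matrix $\rho(yx)$ has trace $z$, so by the Cayley--Hamilton theorem
\[
U=\rho(yx)^2=z\rho(yx)-I=\begin{pmatrix}\zeta&\eta zc\\ \eta^{-1}zc&\zeta'\end{pmatrix}.
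\]
Since $\rho(xy)^2=U^T$ and $z^2c^2=v-1$,
\[
\rho(e)=U(U^T)^{-1}=\begin{pmatrix}1-\eta\delta(v-1)&\delta\zeta zc\\-\delta\zeta'zc&1+\eta^{-1}\delta(v-1)\end{pmatrix}.
\]
Its trace is $2-\delta^2(v-1)$, and hence
\[
\rho(e)^h=\sigma_h\rho(e)-\sigma_{h-1}I=\begin{pmatrix}\alpha_h&\sigma_h\delta\zeta zc\\-\sigma_h\delta\zeta'zc&\beta_h\end{pmatrix}.
\]
Call the entries of this matrix $m_{ij}$, and those of $\rho(yxy)$ $g_{ij}$. We have $g_{12}=g_{21}=c$, $zg_{11}=\eta(\zeta+1)$ and $zg_{22}=\eta^{-1}(\zeta'+1)$. The off-diagonal entry of the symmetric matrix $\rho(ywy)$ is
\[
m_{11}m_{21}g_{11}+(1+2m_{12}m_{21})\,c+m_{12}m_{22}g_{22}.
\]
Here $m_{21}g_{11}=-\sigma_h\eta\delta c\,(v+\zeta')$, $m_{12}g_{22}=\sigma_h\eta^{-1}\delta c\,(v+\zeta)$ and $m_{12}m_{21}=-\sigma_h^2\delta^2v(v-1)$. So the entry equals $cR_h$. Finally, $\rho(w)$ commutes with $\rho(y)$ exactly when $\rho(ywy)$ is diagonal.
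\end{proof}

\subsection{The slice of order six}\label{ss:slice}
For the rest of this section $h=1$ and $\eta=e^{\pi i/6}$. Thus $\eta^2=\omega$, and $\omega+\ob=1$, $\omega^2=-\ob$. Put
\[
F=\zeta+1-\omega v,\qquad F'=\zeta'+1-\ob v,
\]
and let $Z$ and $Z'$ be their zero sets in the $(a,b)$-plane.

\begin{lemma}\label{lem:factor}
$R_1=FF'$.
\end{lemma}

\begin{proof}
We have $\delta^2=-1$, $\eta\delta=-\ob$, $\eta^{-1}\delta=\omega$ and $\sigma_1=1$. So $\alpha_1=\omega+\ob v$ and $\beta_1=\ob+\omega v$, and
\begin{align*}
R_1&=1+2v(v-1)+(1-\omega v)(v+\zeta')+(1-\ob v)(v+\zeta)\\
&=1+v^2+\zeta(1-\ob v)+\zeta'(1-\omega v).
\end{align*}
On the other hand,
\[
FF'=\zeta\zeta'+\zeta(1-\ob v)+\zeta'(1-\omega v)+(1-v+v^2),
\]
and $\zeta\zeta'=v$.
\end{proof}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item The curve $Z$ is isomorphic to the open subset $\{Y\ne0\}$ of the affine curve $E$ in Theorem~\ref{thm:A}. In particular it is irreducible.
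\item $Z\cap Z'=Z\cap\{c=0\}=\{\pm(\eta,\eta^{-1})\}$.
\item The map $(a,b)\mapsto(-a,-b)$ preserves each of $Z$ and $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z=0$ then $\zeta=\zeta'=-1$ and $F=-\omega$. If $\zeta=0$ then $F=1$. So $z\zeta\ne0$ on $Z$. On $\{z\ne0\}$ the functions $(\zeta,z)$ are coordinates, because $\eta a=(\zeta+1)/z$ and $\eta^{-1}b=z-\eta a$. Substituting $\zeta'=z^2-2-\zeta$ turns $F=0$ into
\[
\zeta z^2=\zeta^2+(2+\ob)\zeta+\ob .
\]
Now put $X=\zeta$ and $Y=\zeta z$.

(2) On $Z\cap Z'$ we have $\zeta=\omega v-1$ and $\zeta'=\ob v-1$. Multiplying gives $v=v^2-v+1$, so $v=1$. Since $z\ne0$, \eqref{eq:zeta} gives $c=0$. Conversely, at a point of $Z$ with $c=0$ we have $v=1$ and $\omega a^2=\zeta=\omega-1=\omega^2$. So $(a,b)=\pm(\eta,\eta^{-1})$. At these two points $\zeta=\omega^2$ and $\zeta'=\ob^2$, and both $F$ and $F'$ vanish.

(3) The functions $\zeta$ and $\zeta'$ are even.
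\end{proof}

\subsection{The knot}\label{ss:knot}
Let $\pi$ be the group of $L_1=J\cup A$, with $x$ a meridian of $J$ and $y$ a meridian of $A$. The $6$-fold cyclic cover of $S^3$ branched over the unknot $A$ is $S^3$. The preimage $K$ of $J$ is connected because the linking number is $\pm1$. Let $\cO$ be the orbifold whose underlying space is the exterior of $J$ and whose singular locus is $A$, with order $6$. Its group is $G=\pi/\langle\!\langle y^6\rangle\!\rangle$. The group $\Gamma$ of $K$ is the kernel of the map $G\to\Z/6$ with $x\mapsto0$ and $y\mapsto1$. It is generated by the meridians $x_j=y^jxy^{-j}$, $j\in\Z/6$.

\begin{lemma}\label{lem:hyp}
The orbifold $\cO$ is hyperbolic, and hence so is $K$.
\end{lemma}

\begin{proof}
The link $L_1$ is hyperbolic, because $5\not\equiv\pm1\pmod{18}$. A sphere meets $A$ in an even number of points, and every cone point has order $6$. So a spherical suborbifold is a sphere meeting $A$ in $0$ or $2$ points, and a toric suborbifold is a torus disjoint from $A$.

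The exterior of $L_1$ is irreducible and has no essential annulus. Hence each such sphere bounds a ball that misses $A$ or meets it in an unknotted arc, and $\cO$ is irreducible. A torus in the exterior of $L_1$ is compressible or boundary-parallel, and a torus parallel to the boundary of a neighborhood of $A$ compresses in $\cO$. So $\cO$ is atoroidal.

In a Seifert fibration of $\cO$, a singular circle of order greater than $2$ would be a fiber, and the exterior of $L_1$ would be Seifert fibered. So (O1) shows that $\cO$ is hyperbolic. The exterior of $K$ is a finite cover of it.
\end{proof}

Each point of $Z\cup Z'$ defines a representation $\rho$ of $\pi$ with $\rho(y)^6=-I$. Let $\phi\colon\pi\to\Z$ be the exponent sum of $y$. On $\phi^{-1}(6\Z)$ the representation $g\mapsto(-1)^{\phi(g)/6}\rho(g)$ kills every conjugate of $y^6$. So it descends to a representation of $\Gamma$, given by
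\begin{equation}\label{eq:xj}
x_j\longmapsto\begin{pmatrix}a&\omega^jc\\ \omega^{-j}c&b\end{pmatrix}.
\end{equation}
Let $r\colon Z\cup Z'\to X(\Gamma)$ send a point to the character of~\eqref{eq:xj}. It is convenient to use the linear coordinates
\[
s=a+b,\qquad d=\sqrt{-3}\,(a-b),\qquad\text{where }\sqrt{-3}=2\omega-1 .
\]

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item In the coordinates $(s,d)$, the map $r$ is given by polynomials with rational coefficients. The polynomials $F$ and $F'$ have coefficients in $\Q(\omega)$ and are Galois conjugate to each other.
\item The map $r$ is finite.
\item The function $c^2$ is constant on the fibers of $r$, and $r(a,b)$ is irreducible exactly when $c\ne0$.
\item On $\{c\ne0\}$ the map $r$ is injective, and $s$ and $d$ are rational functions over $\Q$ of the traces.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of a word in the matrices~\eqref{eq:xj} is even in $c$, so it lies in $\Q(\omega)[a,b]=\Q(\omega)[s,d]$. Let $\theta$ be the automorphism of this ring that exchanges $a$ with $b$ and $\omega$ with $\ob$. It fixes $s$ and $d$, so its fixed ring is $\Q[s,d]$. On the matrices~\eqref{eq:xj}, the same exchange is conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $\theta$ fixes every trace. By~\eqref{eq:zeta} it exchanges $\zeta$ with $\zeta'$, and hence $F$ with $F'$. This proves (1).

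Multiplying matrices gives
\[
\tr x_0=s,\qquad \tr(x_0x_1^{-1})=2+c^2,\qquad \tr(x_0x_1x_2)=a^3+b^3+c^2(\ob a+\omega b).
\]
Since $a^3+b^3=s^3-3s(1+c^2)$ and $\ob a+\omega b=\frac12(s-d)$, we obtain
\begin{equation}\label{eq:d}
c^2d=2s^3-6s-5sc^2-2\tr(x_0x_1x_2),\qquad d^2=-3(s^2-4-4c^2).
\end{equation}
Thus $s$ and $c^2$ are polynomials in the traces. The second equation in~\eqref{eq:d} shows that $d$ is integral over the traces, which is (2). The first gives (4).

If $c=0$, the representation~\eqref{eq:xj} is diagonal. If $c\ne0$, the element $x_0x_1^{-1}\in[\Gamma,\Gamma]$ has trace different from $2$, so the representation is irreducible. This proves (3).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:arith}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $C=r(Z)$ and $\overline C=r(Z')$. By Lemmas~\ref{lem:Z}(1) and~\ref{lem:r}, these are closed irreducible curves, and $C$ is birational to $E$. By Lemma~\ref{lem:r}(1), an automorphism of $\C$ preserves both curves if it fixes $\omega$, and exchanges them otherwise. Lemma~\ref{lem:r}(3),(4) and Lemma~\ref{lem:Z}(2) give
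\begin{equation}\label{eq:cap}
C\cap\overline C=\{r(\eta,\eta^{-1}),\ r(-\eta,-\eta^{-1})\}.
\end{equation}
These two characters are distinct, reducible and real-valued. In particular $C\ne\overline C$, and both curves have field of definition $\Q(\omega)$. A real-valued character on either curve is fixed by complex conjugation, so it lies in~\eqref{eq:cap}. This gives (2) and (3), once the curves are identified as the canonical components.

Consider the holonomy $G\to\PSL(\C)$ of $\cO$. It sends $y$ to a rotation through $2\pi/6$. Lift the image of $y$ to a matrix of trace $\sqrt3$, and lift the image of $x$ arbitrarily. The lifts satisfy $wyw^{-1}=\pm y$, and the sign is $+$ because $\tr y\ne0$. So we obtain an irreducible representation of $\pi$. By Proposition~\ref{prop:twist} and Lemma~\ref{lem:factor} it is given by a point of $Z\cup Z'$. The associated representation~\eqref{eq:xj} lifts the holonomy of $K$, so $C\cup\overline C$ contains a holonomy character.

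Multiplication by $\varepsilon$ corresponds to $(a,b)\mapsto(-a,-b)$, so it preserves each curve, by Lemma~\ref{lem:Z}(3). Complex conjugation exchanges the curves. By (C1), an irreducible curve through a holonomy character is the unique component through it. This identifies the canonical components and proves (1).

The curve $Y^2=X^3+a_2X^2+a_4X$ has $j=256(a_2^2-3a_4)^3/\bigl(a_4^2(a_2^2-4a_4)\bigr)$. For $E$ we have $a_2^2=3+5\ob$ and $a_4=\ob$, which gives the stated value. The numbers $3+2\ob$ and $3+\ob$ have norms $19$ and $13$. The prime $13$ splits in $\Q(\omega)$, and $j(E)$ has negative valuation at exactly one of its two factors. So $j(E)$ is not fixed by complex conjugation. Since $\overline C$ is birational to the conjugate of $E$, this proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
When $c\ne0$, conjugation by a diagonal matrix turns~\eqref{eq:xj} into
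\begin{equation}\label{eq:split}
x_j\longmapsto\begin{pmatrix}a&\omega^j(ab-1)\\ \omega^{-j}&b\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:r}(4), the function field of $C$ over $\Q(\omega)$ contains $a$ and $b$. So the matrices~\eqref{eq:split} have entries in this field, and they span the matrix algebra.

Now let $\chi\in C\cup\overline C$ be irreducible, and let $k_\chi$ be the field generated by its values. If $\omega\notin k_\chi$, some automorphism of $\C$ fixes $\chi$ and moves $\omega$. Then $\chi\in C\cap\overline C$, contrary to~\eqref{eq:cap}. So $k_\chi$ contains $\omega$, as well as $s$ and $d$, and therefore all the entries in~\eqref{eq:split}. The statement about surgeries follows from (C2).
\end{proof}

\section{Separated lifts without symmetry}\label{sec:B}

We say that a hyperbolic knot has \emph{separated lifts} if $\chi_0$ and $\varepsilon\chi_0$ lie on different components.

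\subsection{Mutation}\label{ss:mutation}
The correspondence used in the next proof is that of~\cite{CL,Til}. The point here is that it commutes with $\varepsilon$.

\begin{proposition}\label{prop:mutation}
Let $K$ be a hyperbolic knot, and let $K'$ be a mutant of $K$ along an incompressible Conway sphere. Then $K$ has separated lifts if and only if $K'$ does.
\end{proposition}

\begin{proof}
Let $H$ be the group of the four-punctured sphere, and let $\tau$ be the automorphism of $H$ induced by the mutation. The knot groups $\Gamma$ and $\Gamma'$ are amalgams of the same two tangle groups $G_1,G_2$ over $H$, with identifications that differ by $\tau$. Let $\mathcal U\subset X(\Gamma)$ and $\mathcal U'\subset X(\Gamma')$ be the Zariski open sets of characters that are irreducible on $H$.

A character of $H$ is determined by the traces of the four peripheral loops and of three simple closed curves, each of which $\tau$ preserves up to isotopy and orientation. For a representation $\rho$ of $\Gamma$ the four peripheral traces are equal. So $\rho|_H$ and $\rho\circ\tau$ have the same character. If $\chi_\rho\in\mathcal U$, they are conjugate by a matrix that is unique up to sign and depends continuously on $\rho$. Conjugating $\rho|_{G_2}$ by this matrix and keeping $\rho|_{G_1}$ gives a representation of $\Gamma'$.

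This defines a map $\mu\colon\mathcal U\to\mathcal U'$. It is a homeomorphism in the classical topology, with inverse given by the same construction. Replacing $\rho$ by $\varepsilon\rho$ does not change the conjugating matrix, since $\varepsilon\circ\tau=\varepsilon$ on $H$. Hence $\mu(\varepsilon\chi)=\varepsilon\mu(\chi)$. The holonomy characters lie in $\mathcal U$ because the sphere is incompressible. Ruberman shows that $K'$ is hyperbolic, with the structure obtained by regluing along the isometry that realizes $\tau$~\cite{Rub}; see also~\cite{Til}. So $\mu$ carries the pair $\{\chi_0,\varepsilon\chi_0\}$ to the corresponding pair for $K'$.

Let $\mathcal U^\circ$ be the set of points of $\mathcal U$ that have a neighborhood homeomorphic to an open disc. Such a point lies on only one irreducible component, and that component is a curve. If $D$ is a one-dimensional component that meets $\mathcal U$, then $D\cap\mathcal U^\circ$ is the complement of a finite set in $D$. It is therefore connected, and it is open and closed in $\mathcal U^\circ$. By (C1), $\chi_0$ and $\varepsilon\chi_0$ belong to $\mathcal U^\circ$. So they lie on one irreducible component exactly when they lie in one connected component of $\mathcal U^\circ$. The homeomorphism $\mu$ preserves this condition.
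\end{proof}

\subsection{Two mutant tangles}\label{ss:tangles}
Write $[1/n]$ for the vertical twist with $n$ crossings, and $+$ for the horizontal sum of tangles. For odd $n\ge5$, let $S_n$ be the tangle $[1/3]+[1/n]$ turned through a right angle in the plane of the diagram. Put
\[
T_n=S_n+[1/3]+[1/5],\qquad T_n'=S_n+[1/5]+[1/3].
\]
Neither tangle has a closed component. In each, one strand joins the two left endpoints and the other joins the two right endpoints. The tangle $T_n'$ is the mutant of $T_n$ along the sphere that encloses $[1/3]+[1/5]$.

The sphere $\partial S_n$ cuts the $\pi$-orbifold of $T_n$ into the $\pi$-orbifold $\cS_n$ of $S_n$ and an orbifold $\cP$. It cuts that of $T_n'$ into $\cS_n$ and an orbifold $\cP'$. The orbifolds $\cP$ and $\cP'$ have an \emph{inner} boundary component $\partial S_n$ and an \emph{outer} one.

These three orbifolds carry the standard Seifert fibrations of Montesinos tangles~\cite{Mont,BMP}. Each base is a polygon without interior cone points. Its boundary consists of mirror sides, of corners between mirror sides, and of one \emph{free} side for each boundary sphere. Read cyclically, with a dash for each mirror side, the polygons are
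\begin{align*}
\cS_n&:\quad\text{free}-3-n-,\\
\cP&:\quad\text{outer}-\text{inner}-3-5-,\\
\cP'&:\quad\text{outer}-\text{inner}-5-3-.
\end{align*}
All three bases are hyperbolic, so (O3) applies, and the orbifolds are irreducible with incompressible boundary.

A boundary sphere fibers over a free side. The fibers over the two ends of that side are arcs, each joining two of the four singular points. For $\cP$ and $\cP'$ the regular fiber on a boundary sphere is the vertical circle, and the two arcs join the left pair and the right pair of points. Because of the turn, the regular fiber of $\cS_n$ is the horizontal circle, and its two arcs join the top pair and the bottom pair.

\begin{lemma}\label{lem:tangles}
\begin{enumerate}
\item No diffeomorphism $\cP\to\cP'$ takes the inner boundary to the inner boundary.
\item A self-diffeomorphism of $\cS_n\cup\cP$ that preserves both pieces preserves orientation. Its restriction to $\partial S_n$ is isotopic to the identity relative to the four singular points.
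\end{enumerate}
\end{lemma}

\begin{proof}
By (O3), a diffeomorphism between any of these orbifolds is isotopic to a fiber-preserving one, and so induces an isomorphism of labelled polygons. The only corner joined to the inner side by a mirror side has order $3$ in $\cP$ and order $5$ in $\cP'$. This proves (1).

For (2), the map lifts to the double branched cover of $S_n$. This is a Seifert manifold over a disc, with two exceptional fibers of different orders $3$ and $n$. Reversing the orientation would negate the Seifert invariant $\pm\frac13\in\Q/\Z$ of the first, which is impossible. So the map preserves the orientation of $\cS_n$, and hence that of $\partial S_n$.

Neither the polygon of $\cS_n$ nor that of $\cP$ has a nontrivial labelled symmetry. So the map preserves the top, bottom, left and right pairs of singular points on $\partial S_n$, and therefore fixes each point. It also preserves the horizontal and the vertical slope. The pure mapping class group of the four-punctured sphere embeds in $\PSL(\Z)$ through its action on slopes, and an element of $\PSL(\Z)$ that fixes two slopes is trivial.
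\end{proof}

\subsection{The knots}\label{ss:knotsB}
Let $B_0$ be a ball in $\RP^3$, identified with the ball containing $T_n$. Choose two arcs in $\RP^3\setminus\operatorname{int}B_0$ that close $T_n$ up to a knot generating $H_1(\RP^3)$. This condition does not depend on $n$.

We use the following theorem of Myers~\cite[Thm.~1.1]{Myers}. In a compact connected orientable $3$-manifold, a proper $1$-manifold that meets each boundary sphere at least twice is homotopic rel boundary to one whose exterior is irreducible and boundary-irreducible, and contains no essential annulus or torus. Replace the two arcs by such a pair. Their exterior has boundary of genus two, so by Thurston's hyperbolization theorem it is hyperbolic with geodesic boundary.

Now pass to the double cover $S^3$. We obtain two balls $B$ and $B'$, and four arcs in the complement of their interiors. The exterior $N$ of the four arcs is again compact and hyperbolic with geodesic boundary. Let $\cQ$ be the $\pi$-orbifold of the four arcs.

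The orbifold $\cQ$ is irreducible, has incompressible boundary, and is not a product. Indeed, an essential sphere meeting the arcs at most twice, a compressing disc meeting them at most once, or a product structure would each give an essential sphere, disc or annulus in $N$.

Fix the characteristic family of $\cQ$. Only finitely many slopes on $\partial B$ are fibers of a Seifert fibration of the adjacent piece, since that piece is not a product. Let $t$ be the Dehn twist along the horizontal circle of $\partial B_0$. It fixes the four endpoints and shears the slopes, so the images of the vertical circle under the powers $t^h$ are pairwise non-isotopic. Choose $h$ so that this image is none of the finitely many fiber slopes.

Glue $T_n$ into $B_0$ by $t^h$, and let $K_n\subset S^3$ be the preimage of the resulting knot. It is connected, since the knot generates $H_1(\RP^3)$, and it is invariant under the free covering involution. It contains one copy of $T_n$ in $B$ and one in $B'$. Let $K_n'$ be obtained from $K_n$ by replacing the copy in $B'$ with $T_n'$.

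\begin{lemma}\label{lem:pieces}
The $\pi$-orbifolds of $K_n$ and $K_n'$ are irreducible. Their characteristic pieces are the pieces of $\cQ$ together with $\cS_n,\cP,\cS_n,\cP$ for $K_n$, and together with $\cS_n,\cP,\cS_n,\cP'$ for $K_n'$. Both knots are hyperbolic.
\end{lemma}

\begin{proof}
Each orbifold is a union of the listed irreducible orbifolds along incompressible boundary components. So it is irreducible, and the gluing surfaces are incompressible. No listed piece is a product. The fibrations do not match along the two copies of $\partial S_n$, and by the choice of $h$ they do not match along $\partial B$ or $\partial B'$. So the family is minimal, and it is the characteristic family by (O2).

Since this family is not empty, neither knot is trivial or a torus knot. Since the $\pi$-orbifolds are irreducible, both knots are prime. Suppose that one of the exteriors contains an essential torus. An essential torus with a compressing disc that meets the knot once occurs only for composite knots, so our torus is incompressible in the $\pi$-orbifold. By (O2) it can be isotoped into a piece.

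It cannot lie in $\cQ$, because $N$ contains no incompressible torus. In $\cS_n$, $\cP$ or $\cP'$ it would be a union of fibers, by (O3). Having no singular points, it would lie over a closed curve in the interior of the polygon. Such a curve bounds a disc without cone points, so the torus would compress. Thus neither knot is a satellite, and both are hyperbolic by Thurston's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The orbifolds $\cS_n$ are pairwise non-diffeomorphic, by (O3), and $\cQ$ has finitely many pieces. So for all large odd $n$, no piece of $\cQ$ is diffeomorphic to $\cS_n$. By Lemma~\ref{lem:pieces}, the knots $K_n'$ for these $n$ are hyperbolic and pairwise distinct. Fix one of them.

\emph{The lifts.} The knot $K_n$ has separated lifts, by (C3). The sphere enclosing $[1/3]+[1/5]$ in the second copy of $T_n$ lies over an essential arc in the base of $\cP$, so it is incompressible. Mutation along it gives $K_n'$. By Proposition~\ref{prop:mutation}, $K_n'$ has separated lifts.

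\emph{The symmetries.} Let $f$ be an isometry of the complement of $K_n'$. It preserves the meridian~\cite{GL}, so it induces a self-diffeomorphism of the $\pi$-orbifold. After an isotopy, this map permutes the characteristic pieces, by (O2). In particular it permutes the two copies of $\cS_n$.

One of these copies is adjacent to $\cP$ and the other to $\cP'$, in each case along the inner boundary. By Lemma~\ref{lem:tangles}(1) they are not exchanged. So the map preserves the pieces $\cS_n$ and $\cP$ inside $B$. By Lemma~\ref{lem:tangles}(2) it preserves orientation, and after a further isotopy it is the identity on the sphere $\partial S_n$ between them.

Hence $f$ induces an automorphism of the knot group that fixes the group of this four-punctured sphere pointwise. That automorphism is conjugation by a lift $\tilde f\in\PSL(\C)$ of $f$. The sphere is incompressible, so its group is a non-elementary Kleinian group and has trivial centralizer in $\PSL(\C)$. Thus $\tilde f=1$, and $f$ is the identity. \qed

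\section{Discussion}\label{sec:disc}

\subsection{Relation to earlier work}
The manifolds of~\cite{LR,CLT} show that nothing in the general theory of one-cusped manifolds forces a canonical component to be real. Theorem~\ref{thm:A} shows that being a knot complement in $S^3$ does not force it either. We know of no earlier knot with this property.

The Galois action in~\cite{PP} moves one slice to another by changing the rotation angle of the period. For period $6$ the trace of the rotation has rational square, so that action is trivial. What happens in Theorem~\ref{thm:A} is that a single slice becomes reducible. A related splitting, of the canonical component of $8_{18}$ after reduction modulo $3$, appears in~\cite{PP2}.

Characters of $\mathrm{SU}(2)$ representations are real. So part (3) of Theorem~\ref{thm:A} also excludes, for this knot, the curve of $\mathrm{SU}(2)$ characters predicted by~\cite[Conj.~1.9]{CRS}. Our statement concerns the field of definition, and it excludes irreducible $\SL(\mathbb R)$ characters and real places of almost all surgeries as well.

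Theorem~\ref{thm:B} uses the theorem of Boyle and Rouse as an input. It adds that their conclusion is a mutation invariant, whereas their hypothesis is not.

\subsection{Open problems}
\emph{Non-real fields.} Lemma~\ref{lem:factor} is a computation for one value of $(h,\eta)$, and we have no geometric explanation for it. Are there infinitely many knots whose canonical component is not real? Which number fields occur as fields of definition?

\emph{Four components.} The knot of Theorem~\ref{thm:A} does not have separated lifts. A freely $2$-periodic knot whose canonical $\PSL(\C)$ component is not real would have four canonical components. We do not know whether one exists.

\emph{Mutation.} Is every knot with separated lifts related by mutations to a freely $2$-periodic knot?

\appendix
\section{Two checks}\label{app}
The following specializations of Proposition~\ref{prop:twist} are not used in the proofs.
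\begin{enumerate}
\item[(i)] \emph{Reducible characters.} For $c=0$ we have $v=1$, $\sigma_h=h$ and $\alpha_h=\beta_h=1$, so
\[
R_h=1+h\,(\eta-\eta^{-1})(a-a^{-1})(\eta a+\eta^{-1}a^{-1}).
\]
At $a=\eta=i$ this is $8h+1$, which is half the determinant of $L_h$, as expected of the two-variable Alexander polynomial at $(-1,-1)$. For $h=1$ it vanishes at $a=\eta=e^{\pi i/6}$, in agreement with Lemma~\ref{lem:Z}(2).
\item[(ii)] \emph{Traceless characters.} Take $\eta=i$, $b=-a$ and $z=2\cos\varphi$. Then $\zeta=\zeta'=\cos2\varphi$ and $\alpha_1=\beta_1=\cos4\varphi$, so
\[
R_1=1+2(\cos2\varphi+\cos4\varphi+\cos6\varphi+\cos8\varphi)=\frac{\sin9\varphi}{\sin\varphi}.
\]
Its roots give the binary dihedral representations expected of a two-bridge link of determinant $18$.
\end{enumerate}

\end{document}
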